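\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}

\begin{document}

\title[Convergence of inversive distance circle packings]
{An elementary proof of the convergence of inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowers and Stephenson conjectured that the Riemann mapping can be approximated
by inversive distance circle packings. Chen, Luo and Xu proved this for Jordan
domains using curvature flows, the rigidity of infinite packings and
quasiconformal maps. We give a short proof of their theorem, for any prescribed
constant inversive distance greater than one. It rests on an energy inequality
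for a single triangle and on Brouwer's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

Rodin and Sullivan \cite{RS} confirmed Thurston's conjecture that maps between
packings of tangent circles approximate the Riemann mapping. Bowers and
Stephenson \cite{BS} allowed adjacent circles to be disjoint, with prescribed
inversive distances, and conjectured that approximation remains possible. In
this setting even the existence of the approximating maps is an issue, since
three radii need not determine a triangle. Chen, Luo and Xu \cite{CLX} settled
both existence and convergence for Jordan domains, adapting the method of Luo,
Sun and Wu \cite{LSW}. Related recent results are the convergence criteria of
Glickenstein and Sidbury \cite{GS} and the theorem of Lin and Liu \cite{LL} on
vertex scaling with edge flips. In this paper we reprove the theorem of
\cite{CLX} by a direct perturbation argument.

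\subsection{Definitions}
Let $\T$ be a triangulation of a closed disk, with vertex set $V=\{v_i\}$, edge
set $E$ and face set $F$. A \emph{PL metric} is a function $l:E\to\R_{>0}$ that
satisfies the strict triangle inequalities on each face. Its \emph{curvature}
$K_i(l)$ is $2\pi$ minus the angle sum at $v_i$ if $v_i$ is interior, and $\pi$
minus the angle sum if $v_i$ is on the boundary. The Gauss--Bonnet formula reads
$\sum_iK_i(l)=2\pi$. The metric is \emph{flat} if its curvature vanishes at all
interior vertices. A \emph{PL map} is a continuous map that is affine on each
face.

\begin{definition}[\cite{BS}]
A \emph{weight} $I:E\to(1,+\infty)$ and a \emph{label} $u:V\to\R$ induce the
lengths
\begin{equation}\label{length}
 l_{ij}=\sqrt{e^{2u_i}+e^{2u_j}+2I_{ij}e^{u_i+u_j}}.
\end{equation}
If $l$ is a PL metric, it is called an \emph{inversive distance circle packing
metric}. For $w:V\to\R$, the lengths induced by $I$ and $u+w$ are denoted by
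$w*l$.
\end{definition}

Throughout, $\triangle=\triangle ABC$ is a closed equilateral triangle in $\C$
with unit sides and center $0$. Let $(P,\T)$ be a triangulated polygonal disk in
$\C$ with distinct boundary vertices $p,q,r$, whose Euclidean edge lengths $l$
have the form \eqref{length}. Suppose that some $w*l$ is a PL metric isometric
to $\triangle$, with $p,q,r$ corresponding to $A,B,C$. Equivalently, $w*l$ has
area $\sqrt3/4$, curvature $2\pi/3$ at $p,q,r$, and curvature $0$ elsewhere.
Then $\T$ is realized as a triangulation of $\triangle$. The
orientation-preserving PL homeomorphism $\triangle\to P$ that matches the two
realizations is the \emph{discrete conformal map} of $(P,\T,I,l,(p,q,r))$.

\subsection{The main theorem}
Let $\Omega$ be a Jordan domain with distinct boundary points $p,q,r$, in the
same cyclic order as $A,B,C$. By the theorems of Riemann and Carath\'eodory
\cite{Po}, there is a unique homeomorphism $f:\triangle\to\overline\Omega$ that
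is conformal in the interior and takes $A,B,C$ to $p,q,r$. This is the
\emph{Riemann mapping} of $(\Omega,(p,q,r))$. The following is
\cite[Theorem 1.2]{CLX}, with the weights specified in advance.

\begin{theorem}\label{main}
Let $\Omega,p,q,r,f$ be as above, and fix a number $I>1$. There are triangulated
polygonal disks $(\Omega_n,\T_n)$ with distinct boundary vertices $p_n,q_n,r_n$,
whose Euclidean edge lengths $l_n$ are inversive distance circle packing metrics
for the weights $I_n\equiv I$, such that
\begin{enumerate}
\item[(a)] $\Omega_n\subset\Omega_{n+1}$, $\bigcup_n\Omega_n=\Omega$, and
$(p_n,q_n,r_n)\to(p,q,r)$;
\item[(b)] the discrete conformal map $f_n:\triangle\to\Omega_n$ of
$(\Omega_n,\T_n,I_n,l_n,(p_n,q_n,r_n))$ exists for every $n$;
\item[(c)] $f_n\to f$ uniformly on $\triangle$.
\end{enumerate}
\end{theorem}

The idea is as follows. Apply a conformal map $\Phi$ to the vertices of a
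triangulation of mesh size $h$. The image triangulation is flat, and its edge
lengths agree with those given by the factor $w=\log|\Phi'|$ up to a relative
error $O(h^2)$. There are $O(h^{-2})$ edges, so the error has $\ell^2$ norm
$O(h)$. We remove the resulting curvature by a correction to $w$ whose
differences along edges have $\ell^2$ norm $O(h)$. This one bound keeps every
triangle nondegenerate, and it also gives convergence.

Several ingredients come from earlier work. Carter and Rodin \cite{CR} placed
the regular packing on the model domain, as we do, for tangent circles. The
closest precedents concern vertex scaling. B\"ucking \cite{Bu} approximates a
given conformal map on an acute lattice by perturbing $\log|\Phi'|$ with barrier
functions, and recovers the map by summing along paths. Gu, Luo and Wu
\cite{GLW} and Wu and Zhu \cite{WZ} compare the smooth conformal factor with a
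flat image triangulation through the length estimate just described. They then
correct it by a flow and a discrete elliptic estimate, under acuteness or
Delaunay hypotheses. Our contribution is to make the correction by an $\ell^2$
energy argument, which needs none of these tools or hypotheses, and to observe
that this suffices for Theorem \ref{main}. No result of \cite{CLX} or \cite{LSW}
is used. In particular we need no ring lemma, no estimates for electrical
networks, no rigidity of infinite packings \cite{LXZ} and no quasiconformal
maps.

Our approximating sequence differs from that of \cite{CLX}. There the
equilateral triangulation lies in $\Omega_n$, whereas here it lies in
$\triangle$ and $\T_n$ is constructed with the help of $f$. Thus the auxiliary
existence theorem for lattice polygons, \cite[Theorem 3.1]{CLX}, is bypassed and
not reproved. The method also applies to triangulations that are given in
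advance, with an error estimate, when the Riemann mapping is smooth up to the
boundary. See Theorem \ref{given}.

\subsection{Organization}
Section \ref{sec2} contains three estimates for one edge or one triangle. In
Section \ref{sec3} we solve a prescribed curvature problem. Theorem \ref{main}
is deduced in Section \ref{sec4}.

\section{Preliminaries on lengths and angles}\label{sec2}

\subsection{Edge lengths}
Near a constant label, changing the label agrees to first order with vertex
scaling.

\begin{lemma}\label{scaling}
If $l$ is induced by a weight $I$ and a constant label, then for every
$w:V\to\R$,
\[
 \Bigl|\log\frac{(w*l)_{ij}}{l_{ij}}-\frac{w_i+w_j}{2}\Bigr|
 \le\frac{(w_i-w_j)^2}{4}.
\]
\end{lemma}

\begin{proof}
Put $s=w_i-w_j$. By \eqref{length},
\[
 \frac{(w*l)_{ij}^2}{l_{ij}^2}=e^{w_i+w_j}\,\frac{\cosh s+I_{ij}}{1+I_{ij}},
 \qquad\text{and}\qquad
 1\le\frac{\cosh s+I_{ij}}{1+I_{ij}}\le\cosh s\le e^{s^2/2}.\qedhere
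\]
\end{proof}

Let $X\subset\C$ be compact. We call $\Phi$ \emph{conformal on $X$} if it is a
$C^3$ map from a neighborhood of $X$ to $\C$ whose differential at each $z\in X$
is multiplication by a nonzero complex number $\Phi'(z)$. For Theorem \ref{main}
only holomorphic $\Phi$ will be needed. The next lemma is a planar version of
the cubic estimate of \cite{GLW}.

\begin{lemma}\label{cubic}
If $\Phi$ is conformal on $X$, then uniformly for distinct nearby points
$a,b\in X$,
\[
 \log\Bigl|\frac{\Phi(a)-\Phi(b)}{a-b}\Bigr|
 =\frac{\log|\Phi'(a)|+\log|\Phi'(b)|}{2}+O(|a-b|^2).
\]
\end{lemma}

\begin{proof}
By the trapezoid rule, the difference quotient equals
$\frac12(\Phi'(a)+\Phi'(b))+O(|a-b|^2)$. Its square is therefore
\[
 \Phi'(a)\Phi'(b)+\tfrac14\bigl(\Phi'(a)-\Phi'(b)\bigr)^2+O(|a-b|^2)
 =\Phi'(a)\Phi'(b)+O(|a-b|^2).
\]
Since $|\Phi'|$ is bounded away from $0$ on $X$, we may take logarithms.
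\end{proof}

\subsection{Variation of angles}
For a real function $x$ on the vertices of a triangle $\tau$, write
$|x|_\tau=\max_{v_i,v_j\in\tau}|x_i-x_j|$. The following lemma combines the
variation of angles under vertex scaling \cite{Luo,BPS} with the cotangent
formula for the Dirichlet integral \cite{Du}.

\begin{lemma}\label{triangle}
For each $\alpha>0$ there are $\varepsilon_0,c,C_0>0$ with the following
property. Let $\tau$ be a Euclidean triangle with sides $L_{ij}$ and angles
$\theta_1,\theta_2,\theta_3\ge\alpha$. Suppose that $x\in\R^3$,
$\varepsilon\ge0$ and $\tilde L_{12},\tilde L_{13},\tilde L_{23}>0$ satisfy
\[
 \Bigl|\log\frac{\tilde L_{ij}}{L_{ij}}-\frac{x_i+x_j}{2}\Bigr|\le\varepsilon,
 \qquad |x|_\tau+\varepsilon\le\varepsilon_0 .
\]
Then the $\tilde L_{ij}$ are the sides of a nondegenerate triangle, whose angles
$\tilde\theta_i$ satisfy
\begin{enumerate}
\item[(a)] $|\theta_i-\tilde\theta_i|\le C_0(|x|_\tau+\varepsilon)$;
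\item[(b)] $\sum_i(\theta_i-\tilde\theta_i)x_i\ge c|x|_\tau^2-C_0\varepsilon^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a constant to $x$ and rescaling $\tilde L$ accordingly changes neither
the hypotheses nor the conclusions, because $\sum_i(\theta_i-\tilde\theta_i)=0$.
So assume $x_1=0$, whence $|x_i|\le|x|_\tau$. The angles of a triangle are
smooth functions of the logarithms $y_{ij}$ of its sides, and differentiating
the cosine law gives
\[
 d\theta_i=\cot\theta_k\,(dy_{jk}-dy_{ik})+\cot\theta_j\,(dy_{jk}-dy_{ij}),
 \qquad\{i,j,k\}=\{1,2,3\}.
\]
Up to scale, the triangles with all angles at least $\alpha$ form a compact
family. Hence for small $\varepsilon_0$ the triangle $\tilde L$ is
nondegenerate, and Taylor's formula gives
\[
 \theta_i-\tilde\theta_i
 =\tfrac12\cot\theta_k\,(x_i-x_j)+\tfrac12\cot\theta_j\,(x_i-x_k)
 +O(|x|_\tau^2+\varepsilon),
\]
with a constant depending only on $\alpha$. This proves (a). Multiplying by
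$x_i$ and summing, we get
\[
 \sum_i(\theta_i-\tilde\theta_i)x_i
 =\frac12\sum_{i<j}\cot\theta_k\,(x_i-x_j)^2
 +O(|x|_\tau^3+\varepsilon|x|_\tau).
\]
The barycentric coordinates $b_i$ of $\tau$ satisfy
$\int_\tau\nabla b_i\cdot\nabla b_j=-\frac12\cot\theta_k$ and $\sum_ib_i=1$. So,
with $x$ extended affinely to $\tau$, the main term equals
\[
 \int_\tau|\nabla x|^2
 \ge\frac{\operatorname{area}\tau}{(\operatorname{diam}\tau)^2}\,|x|_\tau^2
 \ge3c|x|_\tau^2
\]
for some $c=c(\alpha)>0$. The error $O(|x|_\tau^3)$ is at most $c|x|_\tau^2$ if
$\varepsilon_0$ is small, and the error $O(\varepsilon|x|_\tau)$ is at most
$c|x|_\tau^2+C_0\varepsilon^2$ if $C_0$ is large. This proves (b).
\end{proof}

\section{A prescribed curvature problem}\label{sec3}

A triangulation of a polygonal disk in $\C$ by Euclidean triangles is
\emph{$(\delta,h)$-regular} if
\begin{itemize}
\item each face has diameter at most $h$ and area at least $\delta h^2$, and
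\item any two faces are joined by a chain of at most $1/(\delta h)$ faces in
which consecutive faces share an edge.
\end{itemize}
Then all edges have length at least $2\delta h$, and all angles are at least
$2\delta$. The \emph{standard subdivision} of $\triangle$ into $m^2$ equilateral
triangles is $(\frac14,\frac1m)$-regular, since a generic segment crosses each
of the $3(m-1)$ subdividing lines at most once.

\begin{theorem}\label{exist}
Let $\Phi$ be conformal on a compact set $X$, and let $\delta>0$. There are
$h_0,C_1>0$ with the following property. Let $(P,\T)$ be $(\delta,h)$-regular,
with $h\le h_0$ and $V\subset X$, and suppose that its Euclidean edge lengths
$l$ are induced by a weight $I$ and a constant label. Then
\[
 L_{ij}=|\Phi(v_i)-\Phi(v_j)|
\]
is a flat PL metric. Moreover, there are $w:V\to\R$ and a PL map $\phi:P\to\C$,
preserving the orientation of each face, such that
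\begin{enumerate}
\item $w*l$ is a PL metric, and $K_i(w*l)=K_i(L)$ at every vertex;
\item $|\phi(v_i)-\phi(v_j)|=(w*l)_{ij}$ on every edge;
\item $|\phi-\Phi|+|D\phi-D\Phi|\le C_1\sqrt h$ on every face.
\end{enumerate}
\end{theorem}

\begin{proof}
All constants, and the required smallness of $h$, depend only on $\Phi$, $X$ and
$\delta$. The faces lie within distance $h$ of $X$. Hence $\Phi$ is defined on
$P$, and there are $O(h^{-2})$ faces.

\smallskip
\textbf{Step 1: an approximate solution.}
On a face with vertex $v$, the affine map that agrees with $\Phi$ at the three
vertices has differential $\Phi'(v)+O(h)$. It therefore preserves orientation
and changes angles by $O(h)$. So $L$ is a PL metric with all angles at least
$\delta$. At an interior vertex $v$ the image triangles close up around
$\Phi(v)$, so their angle sum is a multiple of $2\pi$. This sum is $2\pi+O(h)$,
because the degree of $v$ is bounded. Thus $L$ is flat.

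Put $\bar w_i=\log|\Phi'(v_i)|$, so that $|\bar w|_\tau=O(h)$ for each face
$\tau$. For $x\in\R^V$ put $L^x=(\bar w+x)*l$. By Lemmas \ref{scaling} and
\ref{cubic}, for all $x$ and every edge $v_iv_j$ of a face $\tau$,
\begin{equation}\label{error}
 \Bigl|\log\frac{L^x_{ij}}{L_{ij}}-\frac{x_i+x_j}{2}\Bigr|
 \le C_2\,(h^2+|x|_\tau^2).
\end{equation}

\smallskip
\textbf{Step 2: correcting the curvature.}
The formula $\|x\|^2=\sum_{\tau\in F}|x|_\tau^2$ defines a norm on
$H=\{x\in\R^V:\sum_ix_i=0\}$. Let $\mathcal B=\{x\in H:\|x\|\le Mh\}$, where the
constant $M$ is chosen below. For $x\in\mathcal B$ we have $|x|_\tau\le Mh$ on
every face. So if $h$ is small in terms of $M$, then Lemma \ref{triangle}
applies on every face, with $\alpha=\delta$, $\tilde L=L^x$ and
$\varepsilon=C_2(h^2+|x|_\tau^2)$. In particular $L^x$ is a PL metric. Let
$\theta_i^\tau$ and $\tilde\theta_i^\tau$ be the angles of $\tau$ at $v_i$ in
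$L$ and $L^x$. Then
\[
 R_i(x)=K_i(L^x)-K_i(L)=\sum_{\tau\ni v_i}(\theta_i^\tau-\tilde\theta_i^\tau)
\]
defines a continuous map $R:\mathcal B\to H$. Summing Lemma \ref{triangle}(b)
over the $O(h^{-2})$ faces gives
\[
 \sum_iR_i(x)x_i
 \ge c\|x\|^2-2C_0C_2^2\sum_{\tau\in F}\bigl(h^4+|x|_\tau^4\bigr)
 \ge c\|x\|^2-C_3\bigl(h^2+\|x\|^4\bigr),
\]
where $c$ and $C_3$ do not depend on $M$. Choose $M$ so that $cM^2=2C_3$. For
$h<M^{-2}$ we obtain
\begin{equation}\label{outward}
 \sum_iR_i(x)x_i\ge C_3h^2(1-M^4h^2)>0\qquad\text{whenever }\|x\|=Mh.
\end{equation}

By a standard argument (cf.\ \cite[Section 9.1]{Ev}), $R$ has a zero. Indeed,
otherwise $x\mapsto-Mh\,R(x)/\|R(x)\|$ is a continuous map of the compact convex
set $\mathcal B$ to itself. By Brouwer's theorem it has a fixed point. At that
point $\|x\|=Mh$ and $\sum_iR_i(x)x_i<0$, contrary to \eqref{outward}. Fix
$x\in\mathcal B$ with $R(x)=0$. Then $w=\bar w+x$ satisfies (1).

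\smallskip
\textbf{Step 3: the map $\phi$.}
The metric $w*l$ is flat and $P$ is simply connected. Laying out the faces one
after another in the plane therefore gives a PL map $\phi$ that preserves their
orientations and satisfies (2). For each edge define the nonzero complex number
\[
 \lambda_{ij}=\frac{\phi(v_i)-\phi(v_j)}{\Phi(v_i)-\Phi(v_j)}.
\]
Composing $\phi$ with a map $z\mapsto az+b$ adds the constant $\log|a|$ to $w$,
and this preserves (1) and (2). So we may assume that $\lambda=1$ on one edge
and $\phi=\Phi$ at one vertex.

Let $v_iv_j$ and $v_iv_k$ be edges of a face $\tau$. The modulus of
$\lambda_{ij}/\lambda_{ik}$ is controlled by \eqref{error}. Its argument is
$\pm(\theta^\tau_i-\tilde\theta^\tau_i)$, which is controlled by Lemma
\ref{triangle}(a). Hence
\[
 \lambda_{ij}/\lambda_{ik}=\exp O(|x|_\tau+h^2).
\]
Any two edges are connected by a chain of $N=O(1/h)$ distinct faces. By the
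Cauchy--Schwarz inequality, the sum of $|x|_\tau+h^2$ along this chain is at
most
\[
 \sqrt N\,\|x\|+Nh^2=O(\sqrt h).
\]
Therefore $\lambda_{ij}=1+O(\sqrt h)$ on every edge, and so
\[
 \phi(v_i)-\phi(v_j)=\Phi'(v_i)(v_i-v_j)+O(h^{3/2}).
\]
By regularity of the faces, $D\phi-D\Phi=O(\sqrt h)$ on each of them. Thus
$\phi-\Phi$ varies by $O(h^{3/2})$ on each face. Following a chain from the
vertex where $\phi=\Phi$ gives $\phi-\Phi=O(\sqrt h)$ on $P$. This proves (3).
\end{proof}

\section{Convergence to the Riemann mapping}\label{sec4}

\subsection{Proof of Theorem \ref{main}}
Fix $n\ge2$ and put $\Phi_n(z)=f((1-\frac1n)z)$. This map is holomorphic and
injective on a neighborhood of $\triangle$, and $\Phi_n(\triangle)$ is a compact
subset of $\Omega$. Its difference quotient extends to a continuous, nowhere
vanishing function on $\triangle\times\triangle$. Hence there is $\mu_n>0$ with
\[
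 |\Phi_n(z)-\Phi_n(z')|\ge\mu_n|z-z'|,\qquad z,z'\in\triangle.
\]

Let $\T$ be the standard subdivision of $\triangle$ with edge length $h=1/m$.
Its edge lengths $l$ are induced by the constant weight $I$ and the constant
label $\log(h/\sqrt{2+2I})$. Apply Theorem \ref{exist} with $X=P=\triangle$ and
$\Phi=\Phi_n$, taking $m$ so large that
\[
 C_1\sqrt h<\min\bigl\{\mu_n,\ 1/n,\
 \operatorname{dist}(\Phi_n(\triangle),\partial\Omega)\bigr\}.
\]
Call the resulting function $w_n$ and the resulting map $f_n$. Since $\triangle$
is convex, (3) shows that $f_n-\Phi_n$ has Lipschitz constant less than $\mu_n$.
So $f_n$ is injective. Also by (3), $f_n(\triangle)\subset\Omega$ and
$|f_n-\Phi_n|<1/n$.

Define
\[
 \Omega_n=f_n(\triangle),\qquad\T_n=f_n(\T),\qquad
 (p_n,q_n,r_n)=(f_n(A),f_n(B),f_n(C)).
\]
Then $(\Omega_n,\T_n)$ is a triangulated polygonal disk. By (2), its Euclidean
edge lengths are $l_n=w_n*l$, an inversive distance circle packing metric with
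weight $I$. Since $(-w_n)*l_n=l$ is the metric of $\triangle$, the map $f_n$ is
the discrete conformal map of $(\Omega_n,\T_n,I,l_n,(p_n,q_n,r_n))$. This proves
(b).

As $f$ is uniformly continuous, $\Phi_n\to f$ uniformly on $\triangle$. Hence so
does $f_n$. This proves (c), and also $(p_n,q_n,r_n)\to(p,q,r)$.

Finally, let $Y\subset\Omega$ be compact. For large $n$ we have
$|f_n-f|<\operatorname{dist}(Y,\partial\Omega)$. The straight-line homotopy
between the loops $f_n|_{\partial\triangle}$ and $f|_{\partial\triangle}$ then
avoids $Y$. So $\partial\Omega_n$ winds around every point of $Y$, and $Y$ lies
in the interior of $\Omega_n$. Each $\Omega_n$ is itself a compact subset of
$\Omega$. We can therefore pass to a subsequence that is increasing and exhausts
$\Omega$, which proves (a). \qed

\subsection{Triangulations given in advance}
This subsection is not needed for Theorem \ref{main}. It applies Theorem
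\ref{exist} in the opposite direction, starting from equal circles on a given
triangulation of the domain.

Call $(P,\T)$ \emph{inscribed} in $(\Omega,(p,q,r))$ if its vertices lie in
$\overline\Omega$, and its boundary vertices lie on $\partial\Omega$, include
$p,q,r$, and have the same counterclockwise order on $\partial P$ as on
$\partial\Omega$. If $\T$ is $(\delta,h)$-regular and $0<\rho<\delta h$, then
its Euclidean edge lengths $l$ are induced by the constant label $\log\rho$ and
the weight $I_{ij}=l_{ij}^2/(2\rho^2)-1>1$.

\begin{theorem}\label{given}
Suppose that the inverse $g$ of the Riemann mapping $f$ of $(\Omega,(p,q,r))$
extends to a map that is conformal on $\overline\Omega$ in the sense of Section
\ref{sec2}. Let $\delta>0$. If $h$ is small enough, then for every inscribed
$(\delta,h)$-regular $(P,\T)$ and every $0<\rho<\delta h$, the discrete
conformal map $f_\T$ of $(P,\T,I,l,(p,q,r))$ exists, and $f_\T=f+O(\sqrt h)$
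uniformly on $\triangle$. The constants depend only on $g$ and $\delta$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{exist} with $X=\overline\Omega$ and $\Phi=g$. The boundary
vertices are mapped by $g$, in order, into $\partial\triangle$. By Step 1, the
image triangles are positively oriented. So the angle sum of $L$ at a boundary
vertex is positive, and modulo $2\pi$ it equals $\pi/3$ at $p,q,r$ and $\pi$
elsewhere. Hence $K_i(L)\le2\pi/3$ at $p,q,r$ and $K_i(L)\le0$ at all other
vertices. The Gauss--Bonnet formula forces equality everywhere.

By (1) and (2), $\phi$ is then a homeomorphism onto an equilateral triangle with
vertices $\phi(p),\phi(q),\phi(r)$. By (3), these lie within $O(\sqrt h)$ of
$A,B,C$. The similarity $S$ taking them to $A,B,C$ is thus within $O(\sqrt h)$
of the identity on bounded sets, and $f_\T=(S\circ\phi)^{-1}$ is the discrete
conformal map.

Let $z\in\triangle$, and let $v$ be a vertex of a face containing $f_\T(z)$. By
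(3),
\[
 z=S(\phi(f_\T(z)))=g(v)+O(\sqrt h).
\]
The map $f$ is Lipschitz, because $f'=1/(g'\circ f)$ is bounded and $\triangle$
is convex. Hence $f(z)=v+O(\sqrt h)=f_\T(z)+O(\sqrt h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} A. I. Bobenko, U. Pinkall, B. A. Springborn, \emph{Discrete
conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015),
2155--2215.

\bibitem{BS} P. L. Bowers, K. Stephenson, \emph{Uniformizing dessins and
Bely\u{\i} maps via circle packing}, Mem. Amer. Math. Soc. 170 (2004), no. 805.

\bibitem{Bu} U. B\"ucking, \emph{Approximation of conformal mappings using
conformally equivalent triangular lattices}, in Advances in Discrete
Differential Geometry, Springer, 2016. arXiv:1507.06449.

\bibitem{CR} I. Carter, B. Rodin, \emph{An inverse problem for circle packing
and conformal mapping}, Trans. Amer. Math. Soc. 334 (1992), 861--875.

\bibitem{CLX} Y. Chen, Y. Luo, X. Xu, \emph{The convergence of inversive
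distance circle packings to the Riemann mapping}, arXiv:2204.08145.

\bibitem{Du} R. J. Duffin, \emph{Distributed and lumped networks}, J. Math.
Mech. 8 (1959), 793--826.

\bibitem{Ev} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer.
Math. Soc., 2010.

\bibitem{GS} D. Glickenstein, L. Sidbury, \emph{Convergence of discrete
conformal mappings on surfaces}, arXiv:2507.17037.

\bibitem{GLW} D. Gu, F. Luo, T. Wu, \emph{Convergence of discrete conformal
geometry and computation of uniformization maps}, Asian J. Math. 23 (2019),
21--34.

\bibitem{LL} A. Lin, C. Liu, \emph{Uniform convergence of canonical discrete
uniformization on equilateral approximations}, arXiv:2610.26798.

\bibitem{Luo} F. Luo, \emph{Combinatorial Yamabe flow on surfaces}, Commun.
Contemp. Math. 6 (2004), 765--780.

\bibitem{LSW} F. Luo, J. Sun, T. Wu, \emph{Discrete conformal geometry of
polyhedral surfaces and its convergence}, Geom. Topol. 26 (2022), 937--987.

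\bibitem{LXZ} Y. Luo, X. Xu, S. Zhang, \emph{Rigidity of infinite inversive
distance circle packings in the plane}, arXiv:2211.07464.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.

\bibitem{RS} B. Rodin, D. Sullivan, \emph{The convergence of circle packings to
the Riemann mapping}, J. Differential Geom. 26 (1987), 349--360.

\bibitem{WZ} T. Wu, X. Zhu, \emph{The convergence of discrete uniformizations
for closed surfaces}, arXiv:2008.06744.

\end{thebibliography}

\end{document}
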